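\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hol}{\operatorname{Holant}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AP}{\textup{AP}}
\newcommand{\DO}{\textup{\texttt{DO}}}
\newcommand{\SQ}{\textup{\texttt{SQ-SUM}}}

\title{Counting perfect matchings and a dichotomy for vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
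\maketitle

\begin{abstract}
We prove an approximation dichotomy for vertex models (Holant problems) with arbitrary external fields. Let $\cH$ be any finite set of nonnegative constraint functions and $\cP$ any finite set of strictly positive ones, of any arities and over any finite domain. Then $\Hol(\cH\cup\cP)$ is either equivalent to $\Hol(\cH)$ under approximation-preserving reductions, or NP-hard to approximate within an exponential factor. In particular, if $\cH$ consists of matchgates, the problem either reduces to counting perfect matchings, and so has an FPRAS, or is NP-hard. One physical quantity separates the two cases: the susceptibility of the dangling edges.

It follows that every Boolean vertex model outside a trivial family is either NP-hard, or has an FPRAS as soon as defects are given any fixed positive weight. For the eight-vertex model these two cases are exactly the ordered and the disordered phase.
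\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex model places a value on each edge of a graph and weights each vertex by a function of the values around it. In the eight-vertex model the values are arrows on a 4-regular graph, and the local weights are
\begin{equation}\label{eqn:8v}
f_{0011}=f_{1100}=a,\quad f_{0110}=f_{1001}=b,\quad f_{0101}=f_{1010}=c,\quad f_{0000}=f_{1111}=d,
\end{equation}
with weight $0$ on inputs of odd Hamming weight. Two regions of parameters will be relevant:
\begin{itemize}
\item $\DO$, the disordered phase, where each of $a,b,c,d$ is at most the sum of the other three;
\item $\SQ\subset\DO$, where the same holds for $a^2,b^2,c^2,d^2$.
\end{itemize}

Cai, Liu, Lu and Yu \cite{CLLY} showed that the partition function is NP-hard to approximate outside $\DO$. Cai and Liu \cite{CL19} characterized the nonnegative matchgates of arity 4, and deduced that in $\SQ$ the model reduces to counting perfect matchings. That problem is now known to have an FPRAS \cite{OpenAI,LM}. For the six-vertex model ($d=0$), Chen and Liu \cite{ChenLiu} gave an FPRAS in the whole disordered phase, completing the classification begun in \cite{CLL}.

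These results suggest a principle: a vertex model should be hard to approximate exactly when it can order. The principle is a theorem for antiferromagnetic two-spin systems \cite{Weitz,Sly,LLY,SS}, including at the critical point \cite{CCYZ,CJMYZ}. For general constraint functions much less is known. The classifications of conservative counting CSPs \cite{BDGJM,CDGJLMR} allow variables of unbounded degree, and that of Galanis and Goldberg \cite{GG} needs a large degree bound. In a vertex model each variable has degree two. There, McQuillan \cite{McQ12} isolated a large class of problems that are at least as hard as counting perfect matchings, without determining their complexity. The classifications in \cite{Yam,BG} use complex unary weights, which make even counting perfect matchings hard.

In this paper we prove the principle for all strictly positive constraint functions, in the presence of arbitrary hard constraints.

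Fix a finite domain $D$ and a finite set $\cF$ of functions $f\colon D^k\to\mathbb{Q}_{\ge0}$ of any arities, none identically zero. An instance of $\Hol(\cF)$ is a multigraph, possibly with dangling edges, in which
\begin{itemize}
\item each vertex $v$ has a function $f_v\in\cF$ and an ordering of its half-edges;
\item each half-edge $h$ has an \emph{external field} $\lambda_h\colon D\to\mathbb{Q}_{\ge0}$;
\item each non-dangling edge $(h,h')$ has a permutation $\pi$ of $D$.
\end{itemize}
A configuration gives each half-edge a value $x_h\in D$, subject to $x_{h'}=\pi(x_h)$ on each edge. The partition function is
\[
Z=\sum_x\ \prod_v f_v(x|_v)\prod_h\lambda_h(x_h).
\]
For $D=\{0,1\}$ each edge is an equality or a disequality, so both subgraph problems and orientation problems are covered. We call the problem \emph{NP-hard} if, for some $\gamma>1$, a randomized polynomial-time approximation of $Z$ within a factor $\gamma^n$ on $n$-vertex instances would imply $\mathrm{NP}=\mathrm{RP}$.

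\begin{theorem}\label{thm:main}
Let $\cH$ be a finite set of nonnegative functions and $\cP$ a finite set of strictly positive functions on $D$. Then either $\Hol(\cH\cup\cP)\equiv_\AP\Hol(\cH)$, or $\Hol(\cH\cup\cP)$ is NP-hard.
\end{theorem}

\begin{corollary}\label{cor:pm}
Let $\cF$ be a finite set of Boolean functions, each either strictly positive or the constraint function of a nonnegative matchgate. Then $\Hol(\cF)$ has an FPRAS or is NP-hard. The same holds over any finite domain if all functions in $\cF$ are strictly positive.
\end{corollary}

To say which case occurs, define the \emph{susceptibility}
\[
\Lambda(\cF)=\sup\ \Big\|\Cov\big((\one[x_h=a])_{h\text{ dangling},\,a\in D}\big)\Big\|.
\]
The supremum is over instances with $Z>0$, the covariance is taken in the Gibbs distribution, and the norm is the operator norm. This is a form of spectral independence \cite{ALO} in which only the dangling edges are observed. Theorem~\ref{thm:main} is the combination of the next two theorems.

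\begin{theorem}\label{thm:hard}
Suppose some gadget over $\cF$ realizes a strictly positive matrix of rank at least two. If $\Lambda(\cF)=\infty$, then $\Hol(\cF)$ is NP-hard.
\end{theorem}

We prove this in Section~\ref{sec:hard}, in three steps.
\begin{enumerate}
\item[(1)] Copies of one gadget with large covariance are joined by weak random couplings. A second moment argument shows that the resulting network has long-range order.
\item[(2)] Some of the couplings are cut, in a way that moves the order onto dangling edges.
\item[(3)] The ordered gadgets are used to encode \textsc{Max-Cut}.
\end{enumerate}
Phase coexistence on random graphs is the standard route to hardness \cite{MWW,Sly,SS,GSV}, and \cite{GKK} proves hardness beyond a spectral threshold for Ising models. Those proofs analyze the phases of a specific model. Here we know nothing about the phases, and work with the covariance bound alone.

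\begin{theorem}\label{thm:easy}
Let $\cH$ and $\cP$ be as in Theorem~\ref{thm:main}. If $\Lambda(\cH\cup\cP)<\infty$, then $\Hol(\cH\cup\cP)\le_\AP\Hol(\cH)$.
\end{theorem}

We prove this in Section~\ref{sec:easy}. The algorithm is an auxiliary-variable chain in the spirit of \cite{ES}. The analysis follows the variance along a localization process \cite{CE}, and integrates a bound of order $1/s$ as in the work on critical models \cite{BD,CCYZ}. The key observation is that localizing a vertex turns its edges into dangling edges, so the process creates exactly the variables that $\Lambda$ controls.

\begin{remark}
Neither proof adds an edge between two vertices of $\cH$. So Theorem~\ref{thm:main} also holds when such edges are forbidden, with $\Lambda$ restricted to the same instances. Taking $\cH$ to be the equalities of arity at most $\Delta$ gives a dichotomy, at every degree bound $\Delta\ge2$, for counting CSPs with positive constraints, arbitrary fields and permuted values.
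\end{remark}

Now let $D=\{0,1\}$ and allow arbitrary zeros. For rational $\varepsilon\in(0,\frac12)$, the function $f$ \emph{with defects of weight $\varepsilon$} is
\[
f_\varepsilon(x)=\sum_y f(y)\,\varepsilon^{|x\oplus y|}(1-\varepsilon)^{k-|x\oplus y|},
\]
and $\cF_\varepsilon=\{f_\varepsilon: f\in\cF\}$. A function has \emph{product type} if it is a product of unary functions, equalities and disequalities. If all functions in $\cF$ have product type, then $Z$ is easy to compute exactly.

\begin{theorem}\label{thm:defects}
Let $\cF$ be a finite set of nonnegative Boolean functions, not all of product type.
\begin{enumerate}
\item[(i)] If $\Lambda(\cF)<\infty$, then $\Hol(\cF_\varepsilon)$ has an FPRAS for every fixed $\varepsilon$.
\item[(ii)] If $\Lambda(\cF)=\infty$, then $\Hol(\cF)$ is NP-hard, and so is $\Hol(\cF_\varepsilon)$ for all sufficiently small $\varepsilon$.
\end{enumerate}
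\end{theorem}

\begin{corollary}\label{cor:8v}
For the eight-vertex model with $a,b,c,d>0$, case (i) holds if $(a,b,c,d)\in\DO$, and case (ii) holds otherwise.
\end{corollary}

These are proved in Section~\ref{sec:defects}. Our results have two limits. First, the running time in (i) depends on $\varepsilon$, and we do not obtain an FPRAS for the defect-free eight-vertex model in all of $\DO$. That question from \cite{CL19} is not settled here, although Remark~\ref{rem:dual} enlarges the region covered by perfect matchings. Second, we give no procedure for deciding whether $\Lambda(\cF)$ is finite.

\section{Preliminaries}\label{sec:prelim}

A \emph{gadget} is an instance with $Z>0$ in which some dangling half-edges are designated as \emph{ports}. It \emph{realizes} the function of the port values obtained by summing over all other values. A field supported on one value pins a half-edge, so the problem is self-reducible. Hence approximate counting and approximate sampling are equivalent \cite{JVV}. In the analysis we allow real fields, which by continuity does not change $\Lambda$.

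A port is \emph{binary} if its field is supported on two values. We label these values $\pm1$ and call the label the \emph{spin} of the port. Every positive $2\times2$ matrix can be written as $\alpha(s)\beta(t)e^{Jst}$ with $s,t\in\{\pm1\}$. We call $J$ its \emph{coupling}. The factors $\alpha$ and $\beta$ can always be absorbed into fields.

If a random vector $X$ has $\|\Cov(X)\|\le\Lambda$, then Cauchy--Schwarz gives, for every random variable $g$,
\begin{equation}\label{eqn:dual}
\sum_i\Cov(g,X_i)^2\le\Lambda\Var(g).
\end{equation}

We use two standard facts about uniformly random permutations. The first follows from Azuma's inequality. Let $F$ be a function of $n$ independent permutations of $k$ elements, and suppose $F$ changes by at most $c$ when one of them is composed with a transposition. Then
\begin{equation}\label{eqn:azuma}
\E\, e^{t(F-\E F)}\le e^{t^2c^2nk/2}\qquad\text{for all real }t.
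\end{equation}
The second follows from Stirling's formula. Let $(s_u)$ and $(t_u)$ be sequences of length $N$ over fixed alphabets, with empirical distributions $P$ and $Q$, and let $K$ be a positive matrix. Then
\begin{equation}\label{eqn:types}
\frac1N\log\E_\pi\prod_{u}K(s_u,t_{\pi(u)})=\max_\kappa\big\{\E_\kappa\log K-\KL(\kappa\,\|\,P\otimes Q)\big\}+O\Big(\frac{\log N}{N}\Big),
\end{equation}
where $\kappa$ ranges over joint distributions with marginals $P$ and $Q$. By Jensen's inequality, the maximum is at most $\log\E_{P\otimes Q}K$.

\section{NP-hardness}\label{sec:hard}

Throughout this section $\cF$ satisfies the hypotheses of Theorem~\ref{thm:hard}, and $B$ is a positive matrix of rank at least two that it realizes. Lemma~\ref{lem:binary} reduces everything to binary ports and weak couplings. Lemma~\ref{lem:order} produces long-range order inside a network, and Lemma~\ref{lem:open} moves it to the ports. The reduction comes last.

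\begin{lemma}\label{lem:binary}
\begin{enumerate}
\item[(i)] There is $J_0>0$ such that any two binary ports can be joined by a gadget of any coupling $J\in[-J_0,J_0]$.
\item[(ii)] There are gadgets with binary ports whose spin vector $\sigma$ has full support and arbitrarily large $\|\Cov(\sigma)\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B_0$ be a nonsingular $2\times2$ submatrix of $B$. Two copies of $B$ and suitable fields realize $B_0\operatorname{diag}(1,t)B_0^{\mathsf T}$. Its coupling is continuous in $t$, is zero at $t=0$, and is positive for $t>0$. The permutations on the connecting edges match the two values of each port to the rows of $B_0$. Exchanging the values on one side changes the sign.

(ii) Choose columns $b,b'$ of $B$ that are not proportional, and put
\[
u(x)=\frac{B(x,b)-B(x,b')}{B(x,b)+B(x,b')}.
\]
Fix a permutation $\pi$ of $D$. To each port $h$ of a gadget attach, through $\pi$, a copy of $B$ whose other port is restricted to $\{b,b'\}$. Divide the field at $h$ by $B(\pi x_h,b)+B(\pi x_h,b')$. The law of the old ports is unchanged. Given the old ports, the new spins $\sigma_h$ are independent with means $u(\pi x_h)\in(-1,1)$. So $\sigma$ has full support, and for all coefficients $c_h$,
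\[
\Var\Big(\sum_hc_h\sigma_h\Big)\ge\Var\Big(\sum_hc_h\,u(\pi x_h)\Big).
\]
Since $u$ is not constant, the functions $u\circ\pi$ and the constants span $\mathbb{R}^D$. Thus each $\phi\colon D\to\mathbb{R}$ equals $\sum_\pi c_\pi(\phi)\,u\circ\pi$ up to a constant, where the $c_\pi$ are fixed linear functionals.

As $\Lambda=\infty$, there are gadgets and functions $\phi_h$ with $\sum_h\|\phi_h\|^2=1$ for which $\Var(\sum_h\phi_h(x_h))$ is arbitrarily large. By the triangle inequality, for some $\pi$ the variance of $\sum_hc_\pi(\phi_h)\,u(\pi x_h)$ is at least a $(|D|!)^{-2}$ fraction of this. Since $\sum_hc_\pi(\phi_h)^2=O(1)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:order}
There are $c>0$ and $0<J\le\min(J_0/2,\,1/4)$ with the following property. For all large $N$, some instance contains $N$ disjoint pairs of spins $(s_u,t_u)$, each pair joined by a coupling $J$, such that $\Var(\frac1N\sum_us_u)\ge c$.
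\end{lemma}
\begin{proof}
Take a gadget from Lemma~\ref{lem:binary}(ii), with $r$ ports and spin distribution $\nu$. For $h\in\mathbb{R}^r$ let $\nu^h(\sigma)\propto\nu(\sigma)e^{h\cdot\sigma}$, and put
\[
L=\sup_h\|\Cov_{\nu^h}(\sigma)\|\le r.
\]
We may assume that $L\ge700$ and that $J:=3/L\le J_0/2$.

Take $N$ left and $N$ right copies of the gadget, with spin vectors $\sigma^u$ and $\tau^u$. Choose independent uniform permutations $\pi_1,\dots,\pi_r$ of $[N]$, and join $\sigma^u_i$ to $\tau_i^{\pi_i(u)}$ with coupling $J$. The \emph{profile} of a configuration is $z=(\frac1N\sum_u\sigma^u,\frac1N\sum_u\tau^u)$. Let $Z(z)$ be the total weight of profile $z$, with each copy normalized to have weight $\nu$.

\emph{Step 1: the first moment.} For $m\in[-1,1]^r$ let $I(m)=\sup_h\{h\cdot m-\log\E_\nu e^{h\cdot\sigma}\}$. Let $p_a$ be the distribution on $\{\pm1\}$ with mean $a$. Let $\varphi(a,b)$ be the maximum in \eqref{eqn:types} for $K=e^{Jst}$, $P=p_a$ and $Q=p_b$. The function
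\[
\Phi(m,m')=-I(m)-I(m')+\sum_{i=1}^r\varphi(m_i,m_i')
\]
is continuous on the closed cube. By Chernoff's bound and \eqref{eqn:types}, every profile satisfies
\begin{equation}\label{eqn:first}
\E Z(z)\le e^{N\Phi(z)+O(\log N)}.
\end{equation}

Let $m^N$ be attainable averages converging to an interior point, and let $\nu^h$ have mean $m^N$. Then $N$ samples from $\nu^h$ have average exactly $m^N$ with probability $e^{-o(N)}$. To see this, round $\nu^h$ to an empirical distribution and correct $O(1)$ samples, using full support. Hence $\E Z(m^N,m^N)=e^{N\Phi(m^N,m^N)+o(N)}$.

\emph{Step 2: $G(m):=\Phi(m,m)$ is not concave.} Let $\theta=\tanh J$ and $a\in(-1,1)$. The maximizer defining $\varphi(a,a)$ is $\kappa_a(s,t)\propto e^{Jst+y(s+t)}$. Here $\xi=\tanh y$ is determined by $a=(1+\theta)\xi/(1+\theta\xi^2)$, so $0<da/d\xi\le1+\theta$. Differentiating,
\[
\frac{d}{da}\varphi(a,a)=2\operatorname{artanh}a-2y=2\operatorname{artanh}(\theta\xi),
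\qquad
\frac{d^2}{da^2}\varphi(a,a)\ge\frac{2\theta}{1+\theta}>\frac5L .
\]
Choose $h$ with $\|\Cov_{\nu^h}\|\ge L/2$, and let $m_0$ be the mean of $\nu^h$. The Hessian of $I$ at $m_0$ is $\Cov_{\nu^h}^{-1}$. So the second derivative of $G$ at $m_0$ along the top eigenvector exceeds $-4/L+5/L>0$. Therefore there are interior points $m_\pm$ with midpoint $m_0$ such that
\begin{equation}\label{eqn:nonconcave}
\tfrac12\big(G(m_+)+G(m_-)\big)>G(m_0).
\end{equation}

\emph{Step 3: the second moment.} Let $m=m^N$ be attainable averages converging to $m_+$ or to $m_-$, and let $\nu^h$ now have mean $m$. Normalize the $i$th coupling as
\[
K_i(s,t)=\frac{\kappa_{m_i}(s,t)}{p_{m_i}(s)\,p_{m_i}(t)}=1+\vartheta_i(s-m_i)(t-m_i),\qquad\vartheta_i\ge0 .
\]
Since $e^{4J}=K_i(1,1)K_i(-1,-1)/K_i(1,-1)^2\ge1+\vartheta_i$, we have $\vartheta_i\le\vartheta:=12.2/L$. Note that $4L\vartheta^2<1$.

Let $\Omega$ be the event that the profile is $(m,m)$. Fields contribute only a constant factor on $\Omega$, so $Z(m,m)$ is a deterministic multiple of
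\[
\widetilde Z=\E_{(\nu^h)^{\otimes2N}}\Big[\one_\Omega\prod_{u,i}K_i\big(\sigma_i^u,\tau_i^{\pi_i(u)}\big)\Big].
\]
The maximum in \eqref{eqn:types} is $0$ for $K_i$. So Step 1 gives $\E\widetilde Z=e^{o(N)}$.

Consider two configurations $(\sigma,\tau)$ and $(\hat\sigma,\hat\tau)$ in $\Omega$. Put $d_i=\frac1N\sum_u(\sigma^u_i-m_i)(\hat\sigma^u_i-m_i)$, and define $d'_i$ in the same way on the right. Apply \eqref{eqn:types} to pairs of spins. The average over $\pi_i$ of the product of the two weights is at most $N^{O(1)}(1+\vartheta_i^2d_id_i')^N$. We use $d_id_i'\le(d_i^2+d_i'^2)/2$ and drop the indicators, to get
\[
\E\widetilde Z^2\le N^{O(1)}\Big(\E\,e^{N\vartheta^2|d|^2/2}\Big)^2 .
\]
On the right, all $\sigma^u$ and $\hat\sigma^u$ are independent samples from $\nu^h$.

Every tilt of $\nu$ has covariance at most $L$, so $\E\,e^{b\cdot(\sigma^u-m)}\le e^{L|b|^2/2}$ for all $b$. Conditioning on the $\hat\sigma^u$ and using $|\hat\sigma_i^u-m_i|\le2$, we get $\E\,e^{Nb\cdot d}\le e^{2NL|b|^2}$. Thus, for a standard Gaussian vector $\gamma\in\mathbb{R}^r$,
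\[
\E\,e^{N\vartheta^2|d|^2/2}=\E_\gamma\E\,e^{\vartheta\sqrt N\,\gamma\cdot d}\le\E_\gamma e^{2L\vartheta^2|\gamma|^2}=(1-4L\vartheta^2)^{-r/2}.
\]
By the Paley--Zygmund inequality, $Z(m,m)\ge\frac12\E Z(m,m)$ with probability $e^{-o(N)}$. A transposition changes $\log Z(m,m)$ by at most $4J$. So by \eqref{eqn:azuma}, $\log Z(m,m)\ge NG(m)-o(N)$ with probability tending to one.

\emph{Step 4: long-range order.} Let $z_\pm$ be the two profiles from Step 3. By \eqref{eqn:first} and Markov's inequality, we can fix the permutations so that
\[
\log Z(z_\pm)\ge NG(m_\pm)-o(N)\qquad\text{and}\qquad\log Z(z)\le N\Phi(z)+o(N)\ \text{ for all }z.
\]
The point $\bar z=(z_++z_-)/2$ is interior. So there is $\ell\in\mathbb{R}^{2r}$ for which the distribution $\Pr[z]=Z(z)e^{N\ell\cdot z}/\widehat Z$ has mean $\bar z$. This tilt is implemented by fields. The entropy of $z$ is $O(\log N)$, and $\log\widehat Z$ is at least the average of the logarithms of its terms at $z_\pm$. Hence
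\[
\E\log Z(z)\ge\log\widehat Z-N\ell\cdot\bar z-O(\log N)\ge\tfrac12\big(\log Z(z_+)+\log Z(z_-)\big)-O(\log N).
\]
By \eqref{eqn:nonconcave}, $\E\Phi(z)-\Phi(\bar z)$ is bounded below by a positive constant. Since $\Phi$ is uniformly continuous, so is $\E|z-\bar z|^2$. Some coordinate of $z$ therefore has variance at least a constant. Take the $s_u$ to be the spins averaged in that coordinate, and the $t_u$ to be their partners.
\end{proof}

The spins in Lemma~\ref{lem:order} are not ports, and simply cutting couplings could destroy the order. We instead write the Gibbs distribution as a mixture whose components all give the order parameter the same mean. Splittings of this kind go back to the localization lemma \cite{LS}.

\begin{lemma}\label{lem:open}
There is $c>0$ such that, for arbitrarily large $k$, some gadget has $k$ binary ports whose average spin $M$ satisfies $\Var(M)\ge c$.
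\end{lemma}
\begin{proof}
In the instance of Lemma~\ref{lem:order}, let $A=\frac1N\sum_u(s_u-\E s_u)$. Then $|A|\le2$, $\E A=0$, and $\sum_u\E[As_u]=N\Var(A)\ge cN$. We modify the $N$ couplings one at a time, at random. Each modification keeps $\E A=0$ and preserves the Gibbs distribution on average.

At step $u$, let $\E'$ refer to the current instance. Put
\[
\rho(s,t)=\E'\big[A\,\one[s_u=s,\,t_u=t]\big],\qquad w(s,t)=\rho(s,t)e^{-Jst},\qquad g=\frac1{16}\sum_{s,t}|\rho(s,t)|.
\]
If $g=0$, do nothing. Otherwise, since $\sum\rho=0$ and $e^J\le4/3$, the matrix $w$ has an entry at least $2g$ and an entry at most $-2g$. We claim that there are $\alpha,\beta\colon\{\pm1\}\to[0,1]$, and a choice of $\zeta$ as either $s$ or $t$, such that
\begin{equation}\label{eqn:neutral}
\sum_{s,t}\alpha(s)\beta(t)w(s,t)=0,\qquad\Big|\sum_{s,t}\zeta\,\alpha(s)\beta(t)w(s,t)\Big|=2g .
\end{equation}
Suppose some row or column contains both an entry $\ge g$ and an entry $\le-g$. Then keep only that line, and scale its two entries to $\pm g$. If there is no such line, the two large entries lie on a diagonal and the other two lie in $(-g,g)$. Then one row sum is at least $g$ and the other is at most $-g$. Take $\beta\equiv1$ and scale the row sums to $\pm g$. This proves the claim.

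Let $R(s,t)=\delta\,\alpha(s)\beta(t)$. Here $\delta>0$ is a constant, small enough that $e^{Jst}-R$ is always positive with coupling in $[-J_0,J_0]$. Replace the coupling by $R$ with probability $\E'[Re^{-Js_ut_u}]$, and by $e^{Jst}-R$ otherwise. The current Gibbs distribution is the corresponding mixture of the two new ones. By \eqref{eqn:neutral}, $A$ has mean zero in both.

Choosing $R$ deletes the coupling and leaves two dangling half-edges with fields. In that case we say that $u$ is \emph{opened}, and we write $\zeta_u$ for the spin selected in \eqref{eqn:neutral}. The probability of opening, times $|\E[A\zeta_u]|$ in the opened instance, equals $2\delta g\ge\frac\delta8|\E'[As_u]|$.

Expectations of fixed functions are martingales under this process. So by Jensen's inequality, the final instance $\omega$ satisfies
\[
\E_\omega\sum_{u\text{ opened}}\big|\E[A\zeta_u\mid\omega]\big|\ge\frac\delta8\sum_u|\E[As_u]|\ge c'N,\qquad c'=\frac{\delta c}{8} .
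\]
Fix an $\omega$ for which the sum is at least $c'N$. Take as ports the $\zeta_u$ with nonzero terms, labelled so that $\E[A\zeta_u\mid\omega]>0$. Their number $k$ lies between $c'N/2$ and $N$. Their average satisfies $\Cov(A,M)\ge c'$, so $\Var(M)\ge c'^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For the gadget with $k$ ports from Lemma~\ref{lem:open}, put $j=k^{-1/2}$, $\ell=\lfloor k/5\rfloor$ and $T=j\ell$. On the possible values $m$ of $M$, define
\[
U_k(m)=m^2+\frac1T\log\Pr[M=m],\qquad\text{and let}\qquad\Psi_k(y)=\max_m\{U_k(m)+ym\}.
\]
The functions $\Psi_k$ are convex and 1-Lipschitz, and $\Psi_k(0)$ is bounded. Along a subsequence they converge, uniformly on bounded sets, to a convex function $\Psi$.

\emph{$\Psi$ has a corner.} For large $k$, the variable $M$ takes two values at distance at least $\sqrt c$, each with probability at least $k^{-2}$. Passing to a further subsequence, these values converge to some $a<b$. Since $\log k=o(T)$,
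\[
\Psi(y)\ge\max\{a^2+ya,\ b^2+yb\}.
\]
Let $m_0=(a+b)/2$, and let $y_0$ minimize $\Psi(y)-ym_0$. Suppose $\Psi$ were differentiable at $y_0$. The maximizers defining $\Psi_k(y_0)$ are subgradients of $\Psi_k$, so they would converge to $m_0$. This would give $\Psi(y_0)\le m_0^2+y_0m_0$, contradicting $\Psi(y_0)\ge\frac12(a^2+b^2)+y_0m_0$. So the one-sided derivatives of $\Psi$ at $y_0$ are $z-d$ and $z+d$, with $d>0$. Both lie in $[-1,1]$.

\emph{The construction.} There is $\kappa>0$ such that it is NP-hard to approximate the maximum cut $\operatorname{mc}(\Gamma)$ of an $n$-vertex cubic graph $\Gamma$ within $\kappa n$ \cite{AK}. We will choose a small constant $t\in(0,1)$, and then a large constant $k$.

Take one copy of the gadget for each vertex $v$ of $\Gamma$, and order its ports uniformly at random. Join its first $2\ell$ ports in pairs with coupling $j$. Assign the next three groups of $\ell$ ports to the three edges at $v$. For each edge of $\Gamma$, join the two corresponding groups port by port with coupling $-tj$. Finally, use fields to apply the weight $e^{T(y_0+3tz)M_v}$, where $M_v$ is the average spin of copy $v$. Let $Z$ be the partition function, with each copy normalized to total weight one.

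For fixed spins, let $X$ be the sum of $Jss'$ over all the new couplings. Its mean over the orderings is
\[
\overline X=T\sum_vM_v^2-tT\sum_{vv'\in E(\Gamma)}M_vM_{v'}+O(n).
\]
By \eqref{eqn:azuma}, $\E\,e^{\pm(X-\overline X)}\le e^{8n}$. Let $\overline Z$ be the partition function with $\overline X$ in place of $X$, and let $\langle\cdot\rangle$ be its Gibbs average. Then $Z/\overline Z=\langle e^{X-\overline X}\rangle$ and $\overline Z/Z\le\langle e^{-(X-\overline X)}\rangle$. By Markov's inequality, $|\log Z-\log\overline Z|\le9n$ with probability at least $1-2e^{-n}$. Grouping the terms of $\overline Z$ by the values $M_v$, we get
\begin{equation}\label{eqn:opt}
\frac1T\log Z=\mathrm{OPT}+\frac32tz^2n+O\Big(\frac{n\log k}{T}\Big),
\end{equation}
where
\[
\mathrm{OPT}=\max_{(m_v)}\Big\{\sum_v\big(U_k(m_v)+y_0m_v\big)-t\sum_{vv'\in E(\Gamma)}(m_v-z)(m_{v'}-z)\Big\}.
\]

\emph{Evaluating $\mathrm{OPT}$.} Fix $\eta>0$. We claim that for $t$ small enough, and then $k$ large enough,
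\begin{equation}\label{eqn:cut}
\Big|\mathrm{OPT}-n\Psi(y_0)-td^2\big(2\operatorname{mc}(\Gamma)-\tfrac32n\big)\Big|\le\eta tn .
\end{equation}
For the upper bound, hold all variables except $m_v$ fixed. The best contribution of $m_v$ is $\Psi_k(y_0+\xi)-\xi z$, where $\xi=-t\sum_{v'\sim v}(m_{v'}-z)$ satisfies $|\xi|\le6t$. By the definition of the one-sided derivatives, this is at most
\[
\Psi(y_0)+d|\xi|+\eta t=\max_{m\in\{z\pm d\}}\{\Psi(y_0)+\xi(m-z)\}+\eta t .
\]
So at a cost of $\eta t$ each, we may replace the variables one at a time by variables with values in $\{z\pm d\}$ and constant one-site term $\Psi(y_0)$. What remains is \textsc{Max-Cut}.

For the lower bound, take maximizers $m^\pm$ defining $\Psi_k(y_0\pm\eta')$. For $\eta'$ small and then $k$ large, $m^\pm$ is as close as we like to $z\pm d$, and $U_k(m^\pm)+y_0m^\pm$ is as close as we like to $\Psi(y_0)$. Assign $m^+$ and $m^-$ to the two sides of a maximum cut. This proves \eqref{eqn:cut}.

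Take $\eta=\kappa d^2/10$, and take $k$ so large that the error in \eqref{eqn:opt} is also at most $\eta tn$. Then $\log Z$, known to within $\eta tTn$, determines $\operatorname{mc}(\Gamma)$ to within $\kappa n/2$. The instance has $O(n)$ vertices.

Finally, the instance is assembled from three fixed gadgets: the one from Lemma~\ref{lem:open}, with its added fields, and the two couplings. Each realizes a strictly positive function of its port spins. For the first gadget this holds because every port is the free end of a copy of $B$, so its spin can be flipped alone. Changing the entries of these functions by factors in $e^{\pm\delta}$ changes $\log Z$ by $O(\delta n)$. Hence all fields, and all constants used by the reduction, may be replaced by fixed rational approximations.
\end{proof}

\begin{remark}\label{rem:robust}
The last paragraph also shows that the reduction survives any sufficiently small change in the entries of the functions in $\cF$.
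\end{remark}

\section{Easiness}\label{sec:easy}

We first write each positive function as a mixture of products of fields. Revealing the component of the mixture at a vertex removes that vertex. Lemma~\ref{lem:gap} shows that, even after all positive vertices are removed in this way, an inverse polynomial fraction of the variance of any function remains. Constants in this section depend only on $\cP$ unless stated otherwise.

\begin{lemma}\label{lem:mixture}
Let $f\colon D^k\to\mathbb{Q}_{>0}$. There are $\eta>0$ and a strictly positive rational step function $\rho$ on the cube $Q=[\eta,1]^{[k]\times D}$ such that
\[
f(x)=\int_Q\rho(\tau)\prod_{i=1}^k\tau_{i,x_i}\,d\tau\qquad\text{for all }x\in D^k.
\]
\end{lemma}
\begin{proof}
For $y\in D^k$, let $\rho_y$ be the uniform probability density on the box where $\tau_{i,y_i}\in[1-\eta,1]$ for all $i$ and all other coordinates lie in $[\eta,2\eta]$. The function $f_y$ that it represents tends to $\one[x=y]$ as $\eta\to0$. So for a small rational $\eta$ we can write $f-\frac12\min f=\sum_yc_yf_y$ with rational $c_y>0$. A constant density represents a constant function. Take $\rho$ to be $\sum_yc_y\rho_y$ plus the appropriate positive constant.
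\end{proof}

Fix an instance of $\Hol(\cH\cup\cP)$ with $Z>0$. Let $V$ be the set of its vertices with functions in $\cP$, and let $m=|V|\ge1$. Draw $x$ from the Gibbs distribution. Then, independently for each $v\in V$, draw $\tau^v$ with density proportional to $\rho_v(\tau)\prod_i\tau_{i,x_i}$, where the $x_i$ are the values at $v$.

For $S\subseteq V$ write $\tau^S=(\tau^v)_{v\in S}$. Given $\tau^S$, the law of $x$ is the Gibbs distribution in which $f_v$ is replaced by $\prod_i\tau^v_{i,x_i}$ for each $v\in S$. These products are fields, so we may delete the vertices of $S$. An edge from $S$ to another vertex becomes a dangling edge. Every other edge at $S$ becomes an independent variable. Writing $\Lambda=\Lambda(\cH\cup\cP)$, we conclude that
\begin{equation}\label{eqn:ports}
\Big\|\Cov\big((\one[x_h=a])_{h\text{ at }S,\ a\in D}\ \big|\ \tau^S\big)\Big\|\le\Lambda+1 .
\end{equation}

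\begin{lemma}\label{lem:gap}
There is a constant $C$ such that, with $K=C(\Lambda+1)$, every function $g$ of $x$ satisfies
\[
\E\Var(g\mid\tau^V)\ge\tfrac12(2m)^{-K}\Var(g).
\]
\end{lemma}
\begin{proof}
Let $W(S)=\E\Var(g\mid\tau^S)$. For $v\in S$ let
\[
I_v(S)=\E\sum_{h\text{ at }v}\ \sum_{a\in D}\Cov\big(g,\one[x_h=a]\ \big|\ \tau^S\big)^2 .
\]
By \eqref{eqn:dual} and \eqref{eqn:ports},
\begin{equation}\label{eqn:sum}
\sum_{v\in S}I_v(S)\le(\Lambda+1)W(S).
\end{equation}

Now let $v\notin S$, and condition on $\tau^S$. The conditional density of $\tau^v$ is proportional to $\rho_v(\tau)$ times an average of products $\prod_i\tau_{i,x_i}\in[\eta^k,1]$. It is therefore within a constant factor of the uniform density on $Q$. The function $F(\tau^v)=\E[g\mid\tau^S,\tau^v]$ is smooth, with
\[
\frac{\partial F}{\partial\tau^v_{i,a}}=\frac1{\tau^v_{i,a}}\Cov\big(g,\one[x_i=a]\ \big|\ \tau^S,\tau^v\big).
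\]
The law of total variance and the Poincar\'e inequality on the cube $Q$ give
\begin{equation}\label{eqn:step}
W(S)-W(S\cup\{v\})=\E\Var(F\mid\tau^S)\le C\,I_v(S\cup\{v\}).
\end{equation}

Let $S_s$ contain each vertex of $V$ independently with probability $s$, and put $w(s)=\E W(S_s)$. We differentiate, and then apply \eqref{eqn:step} and \eqref{eqn:sum}:
\begin{align*}
-w'(s)&=\sum_{v\in V}\E\big[W(S_s\setminus\{v\})-W(S_s\cup\{v\})\big]
\le C\sum_{v\in V}\E\,I_v(S_s\cup\{v\})\\
&=\frac Cs\,\E\sum_{v\in S_s}I_v(S_s)\le\frac Ks\,w(s).
\end{align*}
So $s^Kw(s)$ is nondecreasing on $(0,1]$. At $s=1/(2m)$ the set $S_s$ is empty with probability at least $\frac12$, and hence $w(s)\ge\frac12\Var(g)$. Since $w(1)=W(V)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Consider the Markov chain that, from $x$, draws $\tau^V$ given $x$ and then draws a new $x$ given $\tau^V$. It is reversible and positive semidefinite, and its Dirichlet form at $g$ is $\E\Var(g\mid\tau^V)$. By Lemma~\ref{lem:gap} its spectral gap is at least $\frac12(2m)^{-K}$. Every positive Gibbs probability is at least $2^{-\mathrm{poly}}$ in the input length. So the chain mixes in polynomial time from any configuration of positive weight.

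The first half of a step samples from explicit piecewise polynomial densities. Since $\tau\ge\eta$, rounding to polynomially many bits causes only an exponentially small error. The second half samples from an instance of $\Hol(\cH)$ and some independent variables. By self-reducibility, an approximation oracle for $\Hol(\cH)$ does this with any inverse polynomial error.

The instance with all $\tau^v_{i,a}=1$ has the same support as the given one. So the oracle also tests whether $Z=0$, and supplies a starting state. Self-reducibility turns the resulting sampler into an approximation scheme for $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:pm}]
Suppose first that every function in $\cP$ is a product of unary functions. Then these are just fields, and the two problems are equivalent. Otherwise, for some $f\in\cP$, the function $\log f$ has a nonzero mixed difference in two of its arguments. Pinning the other arguments realizes a positive matrix of rank at least two. Now Theorem~\ref{thm:hard} applies if $\Lambda(\cH\cup\cP)=\infty$, and Theorem~\ref{thm:easy} applies otherwise.

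For the corollary, $\Hol(\emptyset)$ is trivial, so let $\cH$ consist of matchgates. Fields, equality and disequality are implemented by weighted edges and paths. A sum over the dangling edges splits into an even part and an odd part, each obtained by attaching a parity constraint, which is also a matchgate. So $\Hol(\cH)$ reduces to counting perfect matchings with nonnegative weights. The weights can be removed \cite[Proposition~5]{McQ13}, and the unweighted problem has an FPRAS \cite{OpenAI}.
\end{proof}

\section{Boolean vertex models with defects}\label{sec:defects}

\begin{proof}[Proof of Theorem~\ref{thm:defects}]
(i) The functions in $\cF_\varepsilon$ are strictly positive. By Theorem~\ref{thm:easy} with $\cH=\emptyset$, it suffices to show that $\Lambda(\cF_\varepsilon)<\infty$.

In an instance over $\cF_\varepsilon$, expand each $f_\varepsilon$ as a sum over hidden values $y_h$. Given $y$, the dangling values $x_h$ are independent, and $\E[x_h\mid y]$ is an affine function of $y_h$ with slope in $[-1,1]$. So it suffices to bound the variance of $A=\sum_h\alpha_hy_h$, summed over the dangling half-edges, when $|\alpha|\le1$.

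The law of $y$ is that of a network over $\cF$ whose edges carry arbitrary nonnegative $2\times2$ matrices. Take one edge, with matrix $K$. Replacing $K$ by $K'\le K$ leaves the mean of $A$ unchanged if and only if $K'$ satisfies one homogeneous linear equation, and $K$ itself satisfies this equation. The extreme rays of the cone of nonnegative solutions have at most two nonzero entries. So $K$ is a sum of solutions with at most two nonzero entries. Each of these is a weighted equality, a weighted disequality, or a product of two fields.

Doing this for each edge in turn writes the law of $y$ as a mixture of Gibbs distributions of instances of $\Hol(\cF)$. All of them give $A$ the same mean. Hence $\Var(A)$ is the average of the variances in the components, which is at most $\Lambda(\cF)$.

(ii) By Theorem~\ref{thm:hard} and Remark~\ref{rem:robust}, it suffices to realize a positive matrix of rank two. Let $f\in\cF$. Apply positive fields to $f$, and sum over all but two arguments to get a matrix $M$. If $M$ has rank two and at least three nonzero entries, then $MM^{\mathsf T}$ is the required matrix.

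Suppose this never happens for $f$. Then any two arguments are either always equal on the support of $f$, or always unequal on it, or independent under all fields. Choose one representative from each class of tied arguments. The logarithm of the generating function of the representatives has no mixed second derivatives, so it is a sum of functions of one variable. Thus $f$ has product type. By assumption, this is not the case for every $f\in\cF$.
\end{proof}

Call a Boolean function $f$ \emph{stable} if $\sum_xf(x)z^x\ne0$ whenever all $z_i$ have positive real part. The following bound is essentially in \cite{AASV}.

\begin{lemma}\label{lem:stable}
If every function in $\cF$ is stable, then $\Lambda(\cF)\le1$.
\end{lemma}
\begin{proof}
The following operations send a stable polynomial to a stable polynomial or to zero \cite{COSW}: products, nonnegative scaling of a variable, inversion of a variable, identification of variables, differentiation, and substitution of a nonnegative real. To join two half-edges by a disequality, identify their variables and take the coefficient of the first power. For an equality, invert one variable first. So in any instance with $Z>0$, the generating polynomial of the dangling edges is stable.

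Write this polynomial as $P_0+z_iP_1$, and suppose $p=\Pr[x_i=1]\in(0,1)$. Then $P_0$ and $P_1$ are stable, and $P_1/P_0$ has nonnegative real part on the product of half-planes. Fix signs $e_j$ and substitute $z_j=\exp(e_j\xi)$. The function $\log(P_1/P_0)$ maps the strip $|\operatorname{Im}\xi|<\pi/2$ into its closure, and is real at $0$. By the Schwarz lemma, its derivative at $0$ has absolute value at most one. This derivative equals $\sum_{j\ne i}e_j\Cov(x_i,x_j)/(p(1-p))$.

So every row of $\Cov(x)$ has absolute sum at most $2p(1-p)\le\frac12$. The matrix in the definition of $\Lambda$ has twice the norm of $\Cov(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:8v}]
The function \eqref{eqn:8v} does not have product type, so Theorem~\ref{thm:defects} applies.

Suppose $(a,b,c,d)\in\DO$. We show that $f$ is stable, by a Lee--Yang argument of the kind in \cite{SF}. Substitute $z_i=(1+\zeta_i)/(1-\zeta_i)$, so that $|\zeta_i|<1$. Up to a nonzero factor, the generating polynomial becomes $P_0+\zeta_4P_1$, where
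\[
P_0=w+x\zeta_1\zeta_2+y\zeta_2\zeta_3+z\zeta_1\zeta_3,\qquad P_1=w\zeta_1\zeta_2\zeta_3+x\zeta_3+y\zeta_1+z\zeta_2,
\]
and
\[
w=a+b+c+d,\quad x=a+d-b-c,\quad y=b+d-a-c,\quad z=c+d-a-b.
\]
The inequalities defining $\DO$ say that $|x|+|y|+|z|\le w$. If this inequality is strict, then $P_0$ has no zero on the closed polydisc. On the torus we have $|P_1|=|P_0|$. So $|P_1/P_0|\le1$ by the maximum principle, and $P_0+\zeta_4P_1\ne0$ for $|\zeta_4|<1$. The boundary case follows from Hurwitz's theorem. Lemma~\ref{lem:stable} now gives $\Lambda\le1$.

Suppose $(a,b,c,d)\notin\DO$. Edges may be disequalities, so we may negate arguments. We may therefore assume that $d=1$ and $s:=a+b+c<1$. By reordering the arguments we may assume that $a\le s/3$. Joining two copies along two edges gives parameters $(2a,\,b^2+c^2,\,2bc,\,1+a^2)$, up to the order of the middle two. After normalization, the new value $s'$ satisfies
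\[
1-s'=(1-s)\,\frac{1+s-2a}{1+a^2}\ge(1-s)\,\frac{1+s/3}{1+s^2/9}.
\]
Under iteration $s$ decreases to $0$, so we obtain gadgets that converge to the equality of arity 4. Trees of these gadgets approximate equalities of arbitrarily large arity. Hence $\Lambda=\infty$.
\end{proof}

\begin{remark}\label{rem:dual}
Without defects, the region covered by perfect matchings is larger than $\SQ$. Apply the holographic transformation $\frac12\left[\begin{smallmatrix}1+i&1-i\\1-i&1+i\end{smallmatrix}\right]$, a symmetry of the kind studied in \cite{CL20}. It turns disequality into equality, and turns $(a,b,c,d)$ into
\[
\tfrac12(-a+b+c+d,\ a-b+c+d,\ a+b-c+d,\ a+b+c-d).
\]
If this point is nonnegative and lies in $\SQ$, it is a matchgate by \cite{CL19}. The defect-free, zero-field model then has an FPRAS by \cite{OpenAI}. For example, $(3,1,1,1)$ lies in the region left open in \cite{CL19}, and it maps to $(0,2,2,2)\in\SQ$.
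\end{remark}

\end{document}
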